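\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tg}{\mathbb{T}_\gamma^d}
\newcommand{\Zg}{\mathbb{Z}_\gamma^d}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\med}{\mathrm{med}}
\newcommand{\LR}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof for the periodic Zakharov system]{A short proof of local well-posedness for the Zakharov system on multidimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
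We give a short, self-contained proof of Kishimoto's local well-posedness theorem for the Zakharov system on tori of dimension $d\ge2$ with arbitrary periods. All of its endpoint cases are covered, among them the two dimensional energy space. Resonant interactions are controlled by counting parallelograms with two opposite vertices fixed, so that no decomposition into thin shells or shrinking angular sectors is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the Cauchy problem for the periodic Zakharov system
\begin{equation}\label{Z}
\left\{
\begin{aligned}
i\p_tu+\Delta_\alpha u&=\lambda nu, & u&:[-T,T]\times\Tg\to\C,\\
c_0^{-2}\p_t^2n-\Delta_\alpha n&=\Delta_\beta(|u|^2), & n&:[-T,T]\times\Tg\to\R,\\
(u,n,\p_tn)|_{t=0}&=(u_0,n_0,n_1)\in H^{s,l}.
\end{aligned}
\right.
\end{equation}
Here $\lambda\in\C$, $c_0>0$, $\alpha,\gamma\in(0,\infty)^d$ and $\beta\in\R^d$ are fixed, and $\Delta_\alpha=\sum_j\alpha_j\p_{x_j}^2$. The torus $\Tg=\prod_j(\R/2\pi\gamma_j\Z)$ has frequency lattice $\Zg=\prod_j\gamma_j^{-1}\Z$, and
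\[
H^{s,l}=H^s(\Tg;\C)\times H^l(\Tg;\R)\times H^{l-1}(\Tg;\R).
\]
Zakharov \cite{Z} derived the system to describe Langmuir waves in a plasma. We say that \eqref{Z} is locally well-posed in $H^{s,l}$ if each datum gives rise, for some $T>0$, to a solution with $(u,n,\p_tn)\in C([-T,T];H^{s,l})$ that is unique in an auxiliary class and depends continuously on the datum.

On $\R^d$, the low regularity theory was developed with the Fourier restriction norms of \cite{B93} by Bourgain and Colliander \cite{BC}, by Ginibre, Tsutsumi and Velo \cite{GTV}, by Bejenaru, Herr, Holmer and Tataru \cite{BHHT}, and by Bejenaru and Herr \cite{BH}. The problem on the circle was treated by Bourgain \cite{B94} and Takaoka \cite{Ta}. For tori of higher dimension, Kishimoto \cite[Theorem~1.1]{K} proved the following.

\begin{thm}[Kishimoto]\label{thm:main}
Let $d\ge2$. For every $\gamma$, the problem \eqref{Z} is locally well-posed in $H^{s,l}$ provided that
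\begin{equation}\label{range}
0\le s-l\le1,\qquad 2s\ge l+\frac d2,\qquad
\begin{cases} l\ge0&\text{if }d=2,\\ l>\frac d2-1&\text{if }d\ge3.\end{cases}
\end{equation}
\end{thm}

Our purpose is to give a simpler proof. We obtain the precise form of the result, with the solution spaces, the lifespan and the Lipschitz dependence of \cite{K}; see Theorem~\ref{thm:precise}. The counterexamples of \cite[Theorem~1.2]{K}, which show that the corner $(s,l)=(\frac12,0)$ is optimal for iteration when $d=2$, are a separate result and are not revisited.

The two dimensional local theory is the starting point for work on blow-up \cite{KM}, on global solutions below the energy space \cite{K2,W}, and on unconditional uniqueness \cite{K3}. For $d\ge3$ and $l=s-\frac12$, Kinoshita, Nakamura and Sanwal \cite{KNS} have gone below the range \eqref{range}. They combine the localization to shells used in \cite{K} with a new decoupling inequality. We do not recover their improvement.

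Section~\ref{sec:prelim} contains the function spaces and a lattice point count. Section~\ref{sec:tri} proves two trilinear estimates, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants may depend on $d$, on the parameters in \eqref{Z}, and on $s,l,\e$. Also, $\LR{x}=(1+|x|^2)^{1/2}$.

We close the introduction with the idea of the proof. Two Schr\"odinger frequencies $k_1,k_2$ interact with the wave frequency $k=k_1-k_2$, and the difficulty comes from the pairs for which
\begin{equation}\label{Omega}
\Omega(k_1,k_2):=|k_1|^2-|k_2|^2-|k_1-k_2|=k\cdot(k_1+k_2)-|k|
\end{equation}
is small. In \cite{K} one confines $k_1$ and $k_2$ to thin shells, fixes $k$, and counts the points $k_1$ in the intersection of a shell with a slab. The shell and the slab become tangent as $k_1$ approaches $-k_2$. The argument therefore distinguishes several ranges of the modulation and of the angle between $k_1$ and $-k_2$, with shells whose thickness depends on the angle. For $d=2$, a further decomposition of all three frequencies and an orthogonality lemma are needed to remove a logarithm; see \cite[Sections~3.2 and~3.3]{K}.

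We count wave frequencies instead. Two applications of the Cauchy--Schwarz inequality produce two pairs $(k_1,k_2)$ and $(k_1',k_2')$ with the same difference $k$, that is, a parallelogram. It then suffices to count the possible $k$ when the \emph{opposite} vertices $k_1$ and $k_2'$ are fixed. Suppose that $\Omega$ vanishes for both pairs and $k\ne0$, and put $\omega=k/|k|$. The sum and the difference of the two equations read
\begin{equation}\label{idea}
(k_1+k_2')\cdot\omega=1,\qquad |k|=(k_1-k_2')\cdot\omega.
\end{equation}
In the plane, the first equation leaves at most two directions and the second determines the length. Hence there are at most two values of $k$, at all scales together. This count is stable when $k_1-k_2$ and $k_1+k_2$ are both long. In every other interaction that we have to consider, one of $k_1$, $k_2$, $k_1\pm k_2$ is short, and a single crude estimate on cubes is enough.

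This double use of Cauchy--Schwarz is not new. Koch and Steinerberger \cite{KS} use it to prove convolution estimates for transversal submanifolds of $\R^n$, and it is related to the doubling technique for bilinear wave estimates, for which see \cite{FK}. The first-order reduction and the function spaces are taken from \cite{BHHT,K}. The estimate on cubes is a rough form of the bilinear Strichartz estimates in \cite[Section~2]{K}, and it rests on the standard argument of \cite[Lemma~3.9]{T}. Our contribution is the count based on \eqref{idea}, together with the observation that it replaces the case analysis described above. Every estimate that we use is proved below.

\section{Settings and preliminaries}\label{sec:prelim}

The change of variables $t'=c_0^2t$, $x_j'=c_0\alpha_j^{-1/2}x_j$ reduces \eqref{Z} to the case $c_0=1$, $\alpha=(1,\dots,1)$, with new values of $\lambda,\beta,\gamma$. We work in these variables. Since \eqref{range} implies $s,l\ge0$, the products $nu$ and $|u|^2$ lie in $C_tL^1_x$ whenever $(u,n,\p_tn)\in C_tH^{s,l}$, so the equations make sense in distributions.

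Put $w=n+i\LR{\nabla}^{-1}\p_tn$ and $w_0=n_0+i\LR{\nabla}^{-1}n_1$. Then $n=\Re w$ and $\p_tn=\LR{\nabla}\Im w$, and \eqref{Z} is equivalent to
\begin{equation}\label{IE}
\begin{aligned}
u(t)&=U_S(t)u_0-i\lambda\int_0^tU_S(t-t')\,[u\Re w](t')\,dt',\\
w(t)&=U_{W_+}(t)w_0+i\int_0^tU_{W_+}(t-t')\LR{\nabla}^{-1}\big[\Delta_\beta(|u|^2)+\Re w\big](t')\,dt',
\end{aligned}
\end{equation}
where $U_S(t)=e^{it\Delta}$ and $U_{W_+}(t)=e^{-it\LR{\nabla}}$.

We denote the spacetime Fourier transform by $\widetilde u(\zeta)$, $\zeta=(\tau,k)\in\R\times\Zg$. Integration in $\zeta$ means integration in $\tau$ and summation in $k$. The letters $N,K,L$, with or without indices, range over $\{1,2,4,\dots\}$.

\begin{defn}[Bourgain spaces]
Let
\[
\sigma_S=\tau+|k|^2,\qquad \sigma_{W_+}=\tau+|k|,\qquad \sigma_W=|\tau|-|k|.
\]
For $*\in\{S,W_+,W\}$, let $P_N$ and $Q_L^*$ be the Fourier projections to $\{N\le\LR{k}<2N\}$ and $\{L\le\LR{\sigma_*}<2L\}$. For $p\in\{1,\infty\}$, the space $X_*^{s,b,p}$ is defined by the norm
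\[
\|u\|_{X_*^{s,b,p}}=\Big(\sum_NN^{2s}\big\|L^b\|P_NQ^*_Lu\|_{L^2_{t,x}}\big\|_{\ell^p_L}^2\Big)^{1/2}.
\]
The space of restrictions to $(-T,T)\times\Tg$, with the quotient norm, is denoted by $X_*^{s,b,p}(T)$.
\end{defn}

The smooth cutoffs used in \cite{K} give equivalent norms. Cauchy--Schwarz in $\tau$ shows that $X_*^{s,\frac12,1}$ embeds into the space of bounded continuous $H^s$-valued functions. We shall prove Theorem~\ref{thm:main} in the following form, which contains \cite[Theorem~2.3]{K}.

\begin{thm}\label{thm:precise}
Let $d\ge2$, assume \eqref{range}, and let $\e>0$. There is $c>0$ such that the following holds for all $r>0$, with $T=c\min\{1,r^{-2-\e}\}$. Each datum of norm at most $r$ in $H^{s,l}$ gives rise to a solution of \eqref{Z} with
\begin{equation}\label{class}
(u,n,\p_tn)\in X_S^{s,\frac12,1}(T)\times X_W^{l,\frac12,1}(T)\times X_W^{l-1,\frac12,1}(T)\hookrightarrow C([-T,T];H^{s,l}),
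\end{equation}
and the solution map is Lipschitz from this ball into the product space in \eqref{class}.

Moreover, for any $T>0$ and any datum, there is at most one solution with $(u,n,\p_tn)\in C([-T,T];H^{s,l})$ and $u\in X_S^{s,\frac12,\infty}(T)$. In particular, uniqueness holds in the class \eqref{class}.
\end{thm}

The next lemma is the stable version of \eqref{idea}. The only property of the lattice that it uses is that a ball of radius $h\ge1$ contains $O(h^d)$ lattice points.

\begin{lem}[Counting wave frequencies]\label{lem:count}
Let $2\le\rho\le M$ and $R\ge1$, and let $a,b\in\R^d$ with $|a|\ge\rho/\sqrt2$. The number of $k\in\Zg$ such that
\begin{equation}\label{conditions}
\rho\le|k|\le R,\qquad |b-k|\le|a|,\qquad \big|a\cdot k-|k|\big|\le M,\qquad |k\cdot(b-k)|\le M
\end{equation}
is $O\big((M/\rho)^2R^{d-2}\big)$, uniformly in $a$ and $b$.
\end{lem}

\begin{proof}
Put $h=M/\rho\ge1$. If $R\le h$, the trivial bound $O(R^d)$ suffices, so assume $R>h$. Let $k$ satisfy \eqref{conditions} and set $\omega=k/|k|$. Then
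\[
|a\cdot\omega-1|\le\frac M{|k|},\qquad \big|b\cdot\omega-|k|\big|\le\frac M{|k|},\qquad |b|\le|a|+|k|.
\]
The set $\Sigma=\{\nu\in\R^d:|\nu|=1,\ a\cdot\nu=1\}$ consists of the unit vectors that make the angle $\phi_0=\arccos(1/|a|)$ with $a$. Since $|a|\ge\sqrt2$, we have $\phi_0\in[\frac\pi4,\frac\pi2]$, and hence $|\phi-\phi_0|\lesssim|\cos\phi-\cos\phi_0|$ for all $\phi\in[0,\pi]$. Rotating $\omega$ in a plane containing $a$ and $\omega$, we find $\nu\in\Sigma$ with
\[
|\omega-\nu|\lesssim\frac{|a\cdot\omega-1|}{|a|}\le\frac M{|a||k|}.
\]
It follows that
\[
|k-(b\cdot\nu)\nu|\le\big||k|-b\cdot\omega\big|+2|b||\omega-\nu|
\lesssim\frac M{|k|}+\frac{(|a|+|k|)M}{|a||k|}\lesssim h.
\]
In particular $|b\cdot\nu|\le CR$, and $k$ lies within distance $O(h)$ of
\[
\Gamma=\{(b\cdot\nu)\nu:\ \nu\in\Sigma,\ |b\cdot\nu|\le CR\}.
\]
It now suffices to cover $\Gamma$ by $O((R/h)^{d-2})$ balls of radius $O(h)$, for then the number of $k$ is $O((R/h)^{d-2}h^d)=O(h^2R^{d-2})$.

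If $d=2$, then $\Gamma$ has at most two points. If $d\ge3$, then $\Sigma$ is a round $(d-2)$-sphere of radius at most $1$, on which $b\cdot\nu$ is a monotone function of the polar angle $\theta\in[0,\pi]$ measured from a suitable pole. The interval of $\theta$ where $|b\cdot\nu|\le CR$ can therefore be cut into $O(R/h)$ subintervals, on each of which $\theta$ varies by at most $h/R$ and $b\cdot\nu$ by at most $h$. Each of the corresponding zones of $\Sigma$ lies within distance $h/R$ of a $(d-3)$-sphere of radius at most $1$ (a pair of points if $d=3$). Hence it is a union of $O((R/h)^{d-3})$ sets of diameter $O(h/R)$. On each such set $(b\cdot\nu)\nu$ varies by $O(h)$, which gives the required cover.
\end{proof}

\section{Trilinear estimates}\label{sec:tri}

From now on the variables $\zeta_j=(\tau_j,k_j)$ are related by $\zeta_0=\zeta_1-\zeta_2$, and
\[
\sigma_0=\tau_0+|k_0|,\qquad\sigma_1=\tau_1+|k_1|^2,\qquad\sigma_2=\tau_2+|k_2|^2.
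\]
With $\Omega$ as in \eqref{Omega}, we have
\begin{equation}\label{resonance}
\sigma_1-\sigma_2-\sigma_0=\Omega(k_1,k_2).
\end{equation}
In this section, $f_0,f_1,f_2\in L^2(\R\times\Zg)$ are nonnegative and $f_j$ is supported in $\{|\sigma_j|\le2L_j\}$. We write $L_{\min}\le L_{\med}\le L_{\max}$ for $L_0,L_1,L_2$ in increasing order. For $D\subset\Zg\times\Zg$, let
\[
I_D=\iint\mathbf 1_D(k_1,k_2)\,f_0(\zeta_0)f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_1\,d\zeta_2,
\]
and write $I$ for the integral with no restriction on $(k_1,k_2)$.

Put $F_j(k)=\|f_j(\cdot,k)\|_{L^2_\tau}$. We apply Young's inequality in the $\tau$ variables, placing the function with the smallest $L_j$ in $L^1_\tau$. Together with \eqref{resonance}, this gives
\begin{equation}\label{young}
I_D\lesssim L_{\min}^{1/2}\sum_{\substack{(k_1,k_2)\in D\\ |\Omega(k_1,k_2)|\le6L_{\max}}}F_0(k_1-k_2)F_1(k_1)F_2(k_2).
\end{equation}

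\subsection{Estimate for interactions with a short vector}

\begin{prop}[Cube estimate]\label{prop:cube}
Let $\rho\ge1$ and $0\le\e\le\frac12$. Let $D$ be one of the four sets $\{|k_1|\le\rho\}$, $\{|k_2|\le\rho\}$, $\{|k_1\pm k_2|\le\rho\}$. Then
\[
I_D\lesssim L_{\min}^{1/2}L_{\med}^{\e}\,\rho^{\frac d2-\e}\prod_{j=0}^2\|f_j\|_{L^2}.
\]
\end{prop}

\begin{proof}
By \eqref{young}, the terms with $k_0=0$ contribute $O(L_{\min}^{1/2}\prod_j\|f_j\|_{L^2})$. We may thus assume that $f_0$ vanishes at $k_0=0$.

Tile $\R^d$ by cubes of side $\rho$, and consider the triples of cubes that contain some $(k_0,k_1,k_2)$ with $(k_1,k_2)\in D$. In each of the four cases, two of the three cubes each determine the triple up to $O(1)$ choices. These are the cubes of $k_0,k_2$ in the first case, of $k_0,k_1$ in the second, and of $k_1,k_2$ in the last two. By Cauchy--Schwarz over the triples, we may assume that each $f_j$ has its spatial frequencies in a single cube.

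Choose $j$ with $L_j=L_{\max}$. As integration variables we use $\zeta_j$ and $(\tau,\xi)$, where $(\tau,\xi)=\zeta_2$ if $j\in\{0,1\}$ and $(\tau,\xi)=\zeta_1$ if $j=2$. Let $A(\zeta_j)$ be the set of $(\tau,\xi)$ where the integrand is nonzero. Cauchy--Schwarz, first in $(\tau,\xi)$ and then in $\zeta_j$, gives
\[
I_D\le\sup_{\zeta_j}|A(\zeta_j)|^{1/2}\prod_{i=0}^2\|f_i\|_{L^2}.
\]
Fix $\zeta_j$. For each $\xi$, the variable $\tau$ lies in an interval of length $4L_{\min}$. By \eqref{resonance}, $\xi$ must be such that $\Omega$ lies in a fixed interval of length $8L_{\med}$. We claim that, for a suitable coordinate axis, each line parallel to it contains $O(L_{\med})$ such lattice points $\xi$.

If $j=0$, then $\Omega=2k_0\cdot\xi+\mathrm{const}$, and we choose an axis along which $k_0$ has a nonzero component. That component has modulus $\gtrsim1$, so the claim holds. If $j\in\{1,2\}$, we choose any axis. As a function of the corresponding coordinate $x$ of $\xi$, $\Omega$ is the sum of $\pm x^2$ and a $1$-Lipschitz function. Thus $|\Omega(x)-\Omega(x')|\ge|x-x'|$ when $x,x'\ge1$ or $x,x'\le-1$, and the claim holds again.

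Since $\xi$ is confined to a cube of side $\rho$, we conclude that
\[
|A(\zeta_j)|\lesssim L_{\min}\,\rho^{d-1}\min\{\rho,L_{\med}\}\le L_{\min}L_{\med}^{2\e}\,\rho^{d-2\e}.\qedhere
\]
\end{proof}

\subsection{Estimate for the remaining interactions}

\begin{prop}[Parallelogram estimate]\label{prop:par}
Let $2\le\rho\le M$ and $R\ge1$. Let $E$ be the set of $(k_1,k_2)\in\Zg\times\Zg$ such that
\[
|\Omega(k_1,k_2)|\le M,\qquad \rho\le|k_1-k_2|\le R,\qquad |k_1+k_2|\ge\rho.
\]
Then, for all nonnegative $F_0,F_1,F_2\in\ell^2(\Zg)$,
\[
\sum_{(k_1,k_2)\in E}F_0(k_1-k_2)F_1(k_1)F_2(k_2)\lesssim\frac M\rho\,R^{\frac{d-2}2}\prod_{j=0}^2\|F_j\|_{\ell^2}.
\]
\end{prop}

\begin{proof}
After splitting $E$ into $2^d$ parts, we may assume that $k_1+k_2$ lies in one fixed closed orthant. Let $E_k=\{(k_1,k_2)\in E:k_1-k_2=k\}$. By Cauchy--Schwarz in $k$ and then on $E_k$, the square of the sum is at most
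\[
\|F_0\|_{\ell^2}^2\sum_k\ \sum_{(k_1,k_2)\in E_k}F_1(k_1)^2\sum_{(k_1',k_2')\in E_k}F_2(k_2')^2.
\]
It therefore suffices to show that, for fixed $k_1$ and $k_2'$, there are $O((M/\rho)^2R^{d-2})$ vectors $k$ such that both $(k_1,k_1-k)$ and $(k_2'+k,k_2')$ belong to $E$.

Put $a=k_1+k_2'$ and $b=k_1-k_2'$; these do not depend on $k$. For any such $k$, let $p=2k_1-k$ and $p'=2k_2'+k$ be the sums of the two pairs. Then
\[
\tfrac12(p+p')=a,\qquad\tfrac12(p-p')=b-k.
\]
We have $|p|,|p'|\ge\rho$, and $p\cdot p'\ge0$ because $p$ and $p'$ lie in the same orthant. Hence $|a|\ge\rho/\sqrt2$ and $|b-k|\le|a|$. By \eqref{Omega}, the numbers $k\cdot p-|k|$ and $k\cdot p'-|k|$ lie in $[-M,M]$. So do their half-sum $a\cdot k-|k|$ and their half-difference $k\cdot(b-k)$. Thus $k$ satisfies \eqref{conditions}, and Lemma~\ref{lem:count} gives the required bound.
\end{proof}

Together, the two propositions give an estimate with no assumption on the Schr\"odinger frequencies or on the relative sizes of the modulations.

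\begin{cor}\label{cor:tri}
Let $R\ge1$ and $0<\e\le\frac12$. If $f_0$ is supported in $\{|k_0|\le R\}$, then
\[
I\lesssim L_{\min}^{1/2}L_{\med}^{\e}L_{\max}^{(1-\e^2)/2}\,R^{\frac{d-2}2}\prod_{j=0}^2\|f_j\|_{L^2}.
\]
\end{cor}

\begin{proof}
Normalize $\|f_j\|_{L^2}=1$. Take $M=6L_{\max}$ and $\rho=M^{(1+\e)/2}$, so that
\[
2\le\rho\le M,\qquad M/\rho\le\rho^{1-\e}=M^{(1-\e^2)/2}.
\]
We must show that $I\lesssim L_{\min}^{1/2}L_{\med}^\e\,\rho^{1-\e}R^{(d-2)/2}$. If $R\le\rho$, this follows from Proposition~\ref{prop:cube} for the set $\{|k_1-k_2|\le R\}$. If $R>\rho$, Proposition~\ref{prop:cube} handles the two sets $\{|k_1\pm k_2|\le\rho\}$. By \eqref{young} and Proposition~\ref{prop:par}, the rest contributes $O(L_{\min}^{1/2}(M/\rho)R^{(d-2)/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a real function $\psi\in C_0^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$. For $0<T\le1$, put
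\[
\psi_T(t)=\psi(t/T),\qquad\mu_T(L)=\min\{T,L^{-1}\}^{1/2}.
\]
We begin with linear estimates of a familiar kind; compare \cite{GTV,BHHT,K}.

\begin{lem}[Linear estimates]\label{lem:lin}
For $*\in\{S,W_+\}$, $s\in\R$ and $0<T\le1$,
\begin{gather}
\|\psi(t)U_*(t)\varphi\|_{X_*^{s,\frac12,1}}\lesssim\|\varphi\|_{H^s},\label{lin1}\\
\Big\|\psi(t)\int_0^tU_*(t-t')F(t')\,dt'\Big\|_{X_*^{s,\frac12,1}}\lesssim\|F\|_{X_*^{s,-\frac12,1}},\label{lin2}\\
\|P_NQ_L^*(\psi_Tv)\|_{L^2}\lesssim\log(2/T)\,\mu_T(L)\,\|P_Nv\|_{X_*^{0,\frac12,\infty}}.\label{lin3}
\end{gather}
\end{lem}

\begin{proof}
Fix $N$ and conjugate by $U_*(t)$. Since $0\le\LR{k}-|k|\le1$, in both cases we are reduced to estimates for $L^2_x$-valued functions of $t$. Here $Q_L^*$ is replaced by the projection $Q_L$ to $\{L\le\LR\tau<2L\}$, and the $X_*^{s,b,1}$ norm by $\|v\|_{B^b}=\sum_LL^b\|Q_Lv\|_{L^2}$. Note that $H^1_t\subset B^{1/2}\subset L^\infty_t\cap C_t$. The first inclusion gives \eqref{lin1}.

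For \eqref{lin2}, let $G$ be the primitive of $F-Q_1F$ given by the multiplier $1/(i\tau)$. Then $\|G(0)\|_{L^2_x}\lesssim\|G\|_{B^{1/2}}\lesssim\|F\|_{B^{-1/2}}$, and
\[
\psi\int_0^tF\,dt'=\psi G+\psi\Big(\int_0^tQ_1F\,dt'-G(0)\Big).
\]
The last term has $H^1_t$ norm $O(\|F\|_{B^{-1/2}})$. Multiplication by $\psi$ is bounded on $L^2_t$ and on $H^1_t$, so $\|Q_L(\psi Q_{L'}G)\|_{L^2}\lesssim\min\{1,L'/L\}\|Q_{L'}G\|_{L^2}$. Summing, we get $\|\psi G\|_{B^{1/2}}\lesssim\|G\|_{B^{1/2}}$.

For \eqref{lin3}, suppose that $\|Q_Lv\|_{L^2}\le L^{-1/2}$ for all $L$. Then $\|Q_Lv\|_{L^\infty_t}\lesssim1$, and so $\|Q_Lv\|_{L^2(-2T,2T)}\lesssim\mu_T(L)$. Hence $v$ and all the partial sums $v_{\le L}=\sum_{L'\le L}Q_{L'}v$ have norm $O(T^{1/2}\log(2/T))$ in $L^2(-2T,2T)$. This proves \eqref{lin3} for $L\le1/T$. For $L>1/T$, we use $\|v-v_{\le L}\|_{L^2}\lesssim L^{-1/2}$ and $\|\p_tv_{\le L}\|_{L^2}\lesssim L^{1/2}$ to obtain
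\begin{align*}
\|Q_L(\psi_Tv)\|_{L^2}&\lesssim\|v-v_{\le L}\|_{L^2}+L^{-1}\|\p_t(\psi_Tv_{\le L})\|_{L^2}\\
&\lesssim L^{-1/2}+L^{-1}T^{-1/2}\log(2/T)\lesssim L^{-1/2}\log(2/T).\qedhere
\end{align*}
\end{proof}

\begin{prop}[Bilinear estimates]\label{prop:bil}
Assume \eqref{range}. For $\e>0$ and $0<T\le1$,
\begin{align}
\|\psi_T^3uw\|_{X_S^{s,-\frac12,1}}+\|\psi_T^3u\bar w\|_{X_S^{s,-\frac12,1}}
&\lesssim T^{\frac12-\e}\|u\|_{X_S^{s,\frac12,\infty}}\|w\|_{X_{W_+}^{l,\frac12,\infty}},\label{bilS}\\
\|\psi_T^3u\bar v\|_{X_{W_+}^{l+1,-\frac12,1}}
&\lesssim T^{\frac12-\e}\|u\|_{X_S^{s,\frac12,\infty}}\|v\|_{X_S^{s,\frac12,\infty}}.\label{bilW}
\end{align}
\end{prop}

\begin{proof}
By duality, we have to bound $\int\psi_T^3\,\bar v_0v_1\bar v_2\,dt\,dx$ for functions $v_0,v_1,v_2$ of norm one in $X_{W_+}^{s_0,\frac12,\infty}$, $X_S^{s_1,\frac12,\infty}$, $X_S^{s_2,\frac12,\infty}$, respectively, where
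\[
(s_0,s_1,s_2)=(l,-s,s),\quad(l,s,-s),\quad\text{or}\quad(-l-1,s,s).
\]
Let $g_j=\LR{k}^{s_j}|\widetilde{\psi_Tv_j}|/\log(2/T)$, and let $g_j^{N,L}$ be its restriction to the set where $N\le\LR{k_j}<2N$ and $L\le\LR{\sigma_j}<2L$. By \eqref{lin3}, there are numbers $a_j(N)\ge0$ such that
\begin{equation}\label{pieces}
\|g_j^{N,L}\|_{L^2}\lesssim a_j(N)\,\mu_T(L),\qquad\sum_Na_j(N)^2=1.
\end{equation}
Since $\e$ is arbitrary, the logarithms are harmless. By Plancherel's theorem it suffices to prove, for $0<\e<\frac14$, that
\begin{equation}\label{goal}
\iint m\,g_0(\zeta_0)g_1(\zeta_1)g_2(\zeta_2)\,d\zeta_1\,d\zeta_2\lesssim T^{\frac12-2\e},\qquad m=\prod_{j=0}^2\LR{k_j}^{-s_j}.
\end{equation}

We decompose each $g_j$ into the pieces $g_j^{N_j,L_j}$. To sum over modulations, we use $\mu_T(L)\le L^{-1/2}$ for $L_{\min}$ and $L_{\max}$, and $\mu_T(L)\le T^{\frac12-2\e}L^{-2\e}$ for $L_{\med}$. As $\sum_{L_{\min}\le L_{\med}}L_{\med}^{-\e}$ converges, we get, for each $L$,
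\begin{equation}\label{modsum}
\sum_{L_0,L_1,L_2:\ L_{\max}=L}L_{\min}^{1/2}L_{\med}^\e\prod_{j=0}^2\mu_T(L_j)\lesssim T^{\frac12-2\e}L^{-1/2}.
\end{equation}
Put $N=\max\{N_1,N_2\}$ and $K=\min\{N_1,N_2\}$. There are two cases.

\smallskip
\textbf{(I)} $N\ge8K$. Here $N_0\sim N$ and $|\Omega|\ge\frac{15}{16}N^2-\frac94N\ge\frac12N^2$, so $L_{\max}\gtrsim N^2$ by \eqref{resonance}. Since $s\ge0$,
\[
m\lesssim\Big(\frac NK\Big)^{s-l}K^{-l}+\Big(\frac NK\Big)^{l+1-s}K^{l+1-2s}\lesssim NK^{-d/2}.
\]
The last step holds because, by \eqref{range}, both exponents of $N/K$ are at most $1$ and both exponents of $K$ are at most $1-\frac d2$. We apply Proposition~\ref{prop:cube} with $\rho=2K$, and then \eqref{pieces} and \eqref{modsum}. The contribution of this case to \eqref{goal} is at most a constant times
\[
T^{\frac12-2\e}\sum_KK^{-\e}\sum_{N_0\sim N}a_0(N_0)\big(a_1(N)+a_2(N)\big)\sum_{L\gtrsim N^2}NL^{-1/2}\lesssim T^{\frac12-2\e}.
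\]

\smallskip
\textbf{(II)} $N<8K$. Here $N_0\lesssim N\sim N_1\sim N_2$. Using $2s\ge l+\frac d2$, we find
\[
m\lesssim N_0^{-l}+N_0^{l+1}N^{-2s}\le N_0^{-\frac{d-2}2}\Big[N_0^{\frac d2-1-l}+\Big(\frac{N_0}N\Big)^{2s}\Big].
\]
If $d\ge3$, we apply Corollary~\ref{cor:tri} with $R=2N_0$. The sum of the bracket over $N_0\lesssim N$ is $O(1)$, because $l>\frac d2-1$ and $s>0$. If $d=2$, then $m\lesssim1$ and the bound in Corollary~\ref{cor:tri} does not depend on $R$. We then apply it directly to $f_0=\sum_{N_0\lesssim N}g_0^{N_0,L_0}$, whose $L^2$ norm is $O(\mu_T(L_0))$ by \eqref{pieces}. In either case, \eqref{pieces} and \eqref{modsum} bound the contribution to \eqref{goal} by a constant times
\[
T^{\frac12-2\e}\sum_{N_1\sim N_2}a_1(N_1)a_2(N_2)\sum_LL^{-\e^2/2}\lesssim T^{\frac12-2\e}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $0<T\le1$ and $0<\e<\frac12$, and put
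\[
Z(T)=X_S^{s,\frac12,1}(T)\times X_{W_+}^{l,\frac12,1}(T).
\]
For $z=(u,w)$, write \eqref{IE} as
\begin{equation}\label{fixed}
z=z_{\mathrm{free}}+\mathcal Az+\mathcal B(z,z).
\end{equation}
Here $z_{\mathrm{free}}$ is the free evolution of the data, $\mathcal A$ is the real-linear operator coming from the term $\LR{\nabla}^{-1}\Re w$, and $\mathcal B$ is real-bilinear. By \eqref{lin1}, $\|z_{\mathrm{free}}\|_{Z(T)}\le C_0\|(u_0,n_0,n_1)\|_{H^{s,l}}$. By \eqref{lin2} and the embedding $L^2_tH^l\subset X_{W_+}^{l,-\frac12,1}$,
\begin{equation}\label{estA}
\|\mathcal Az\|_{Z(T)}\lesssim T^{\frac12}\|w\|_{L^\infty([-T,T];H^l)}\lesssim T^{\frac12}\|z\|_{Z(T)}.
\end{equation}
In $\mathcal B$ we may extend the two arguments arbitrarily outside $[-T,T]$ and multiply the nonlinearities by $\psi_T^3$. The operator $\LR{\nabla}^{-1}\Delta_\beta$ has order one, so \eqref{lin2} and Proposition~\ref{prop:bil} give
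\begin{equation}\label{estB}
\|\mathcal B(z,z')\|_{Z(T)}\lesssim T^{\frac12-\e}\|z\|_{Z(T)}\|z'\|_{Z(T)}.
\end{equation}
Thus, if $T^{\frac12}+T^{\frac12-\e}r$ is sufficiently small, the right side of \eqref{fixed} maps the closed ball of radius $2C_0r$ in $Z(T)$ into itself with Lipschitz constant $\frac12$. Its fixed point solves \eqref{IE} and is a Lipschitz function of the data. After renaming $\e$, we obtain the stated lifespan.

Since $|\sigma_W|\le|\sigma_{W_+}|$, the space $X_{W_+}^{l,\frac12,1}$ embeds into $X_W^{l,\frac12,1}$, and the latter is invariant under complex conjugation. Hence $n=\Re w$ and $\p_tn=\LR{\nabla}\Im w$ satisfy \eqref{class}, again with Lipschitz dependence on the data.

For uniqueness, let $z,z'\in C([-T,T];H^s\times H^l)$ be two solutions with the same data, whose first components lie in $X_S^{s,\frac12,\infty}(T)$. Suppose that they agree at a time $t_0\in(-T,T)$. Translate $t_0$ to $0$, and choose $0<\delta_0\le1$ so that both are defined on $[-\delta_0,\delta_0]$. The second equation of \eqref{IE}, with \eqref{lin2}, \eqref{bilW} and the first inequality of \eqref{estA}, shows that $w,w'\in X_{W_+}^{l,\frac12,1}(\delta_0)$. The first equation and \eqref{bilS} then give $z,z'\in Z(\delta_0)$. For $0<\delta\le\delta_0$, \eqref{estA} and \eqref{estB} imply
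\[
\|z-z'\|_{Z(\delta)}\lesssim\delta^{\frac12-\e}\big(1+\|z\|_{Z(\delta_0)}+\|z'\|_{Z(\delta_0)}\big)\|z-z'\|_{Z(\delta)},
\]
so $z=z'$ near $t_0$. The set of times where $z=z'$ is therefore open in $(-T,T)$. It is also closed and nonempty, so the two solutions coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} I.~Bejenaru and S.~Herr, \emph{Convolutions of singular measures and applications to the Zakharov system}, J. Funct. Anal. \textbf{261} (2011), 478--506.

\bibitem{BHHT} I.~Bejenaru, S.~Herr, J.~Holmer and D.~Tataru, \emph{On the 2D Zakharov system with $L^2$ Schr\"odinger data}, Nonlinearity \textbf{22} (2009), 1063--1089.

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{B94} J.~Bourgain, \emph{On the Cauchy and invariant measure problem for the periodic Zakharov system}, Duke Math. J. \textbf{76} (1994), 175--202.

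\bibitem{BC} J.~Bourgain and J.~Colliander, \emph{On wellposedness of the Zakharov system}, Internat. Math. Res. Notices (1996), no.~11, 515--546.

\bibitem{FK} D.~Foschi and S.~Klainerman, \emph{Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{33} (2000), 211--274.

\bibitem{GTV} J.~Ginibre, Y.~Tsutsumi and G.~Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{KNS} S.~Kinoshita, S.~Nakamura and A.~Sanwal, \emph{Decoupling inequality for paraboloid under shell type restriction and its application to the periodic Zakharov system}, arXiv:2212.01805.

\bibitem{K} N.~Kishimoto, \emph{Local well-posedness for the Zakharov system on the multidimensional torus}, J. Anal. Math. \textbf{119} (2013), 213--253. Numbering refers to arXiv:1109.3527.

\bibitem{K2} N.~Kishimoto, \emph{Resonant decomposition and the $I$-method for the two-dimensional Zakharov system}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 4095--4122.

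\bibitem{K3} N.~Kishimoto, \emph{Remarks on periodic Zakharov systems}, Electron. J. Differential Equations \textbf{2022} (2022), no.~20, 1--19.

\bibitem{KM} N.~Kishimoto and M.~Maeda, \emph{Construction of blow-up solutions for Zakharov system on $\mathbb T^2$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{30} (2013), 791--824.

\bibitem{KS} H.~Koch and S.~Steinerberger, \emph{Convolution estimates for singular measures and some global nonlinear Brascamp--Lieb inequalities}, arXiv:1404.4536.

\bibitem{Ta} H.~Takaoka, \emph{Well-posedness for the Zakharov system with the periodic boundary condition}, Differential Integral Equations \textbf{12} (1999), 789--810.

\bibitem{T} T.~Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. \textbf{123} (2001), 839--908.

\bibitem{W} J.~Wang, \emph{Almost sharp global well-posedness and low-regularity blow-up for the two-dimensional periodic Zakharov system}, arXiv:2611.11048.

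\bibitem{Z} V.~E.~Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP \textbf{35} (1972), 908--914.

\end{thebibliography}

\end{document}
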